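\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{result}{Result}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\Sch}{{\mathfrak S}^{\rm cl}_g}
\newcommand{\F}{{\cal F}}
\renewcommand{\Re}{{\rm Re}\,}
\renewcommand{\Im}{{\rm Im}\,}

\begin{document}

\title{Holomorphic Factorization and Borel Summability\\
for Handlebodies in AdS 3D Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The partition function of Euclidean AdS 3D gravity on a genus $g$ handlebody, defined as a sum over boundary gravitons, is formally the squared modulus of the Virasoro vacuum block. We prove that for every classical Schottky group this sum converges uniformly in the central charge $c>1$. Its loop expansion is asymptotic to it to all orders, with factorially bounded remainders. For $g\geq2$ the expansion diverges. On an explicit open subset of the Schottky space it is Borel summable, and the Borel sum is the exact block for all $\Re c>13$. The proofs rest on two norm estimates for the Liouville reflection operator.
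\end{abstract}

\section{Introduction}

This paper is about the partition function of pure 3D gravity with negative cosmological constant on a handlebody. Krasnov \cite{K} argued that it factorizes holomorphically. He obtained the factorized form for the ball. At higher genus he sketched an argument leading to a sum $\sum N^{I\bar J}\Psi_I\overline{\Psi_J}$, in which the blocks and the coefficients were left undetermined.

There is now an accepted answer \cite{Yin,HMPZ,CEZ,Belin}. One cuts the handlebody along $g$ discs, which leaves a ball, and sums over the boundary gravitons that cross each disc. The result is
\begin{equation}\label{Z}
Z_{\rm gr}=e^{-I_{\rm cl}}\,|F(c,\Gamma)|^2 .
\end{equation}
Here $\Gamma$ is the Schottky group, $c$ is the Brown--Henneaux central charge \cite{BH}, $I_{\rm cl}$ is the classical action, and $F$ is the Virasoro vacuum block. The block is an infinite series, and each term involves the inverse of a Gram matrix that depends on $c$.

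For (\ref{Z}) to describe gravity one needs to control this series as $c\to\infty$. The classical action should be the leading term, and the expansion in $1/c$, which is the loop expansion, should approximate the sum. Neither property can be read off term by term. The terms of level $n$ have poles at negative $c$ of size comparable to $n$, so their expansions in $1/c$ have no common disc of convergence. Our aim is to establish both properties, and to show that the loop expansion determines the exact answer.

We take the sum over gravitons as the definition of $Z_{\rm gr}$ and do not construct a measure on metrics. We work with one marked handlebody and do not sum over topologies. We assume that $\Gamma$ is classical, meaning that its generators pair round circles. With suitable generators this includes every Fuchsian Schottky group \cite{Button}, and hence the Euclidean non-rotating black holes of \cite{K2}.

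Section \ref{sec:results} reviews earlier work and states the results. Section \ref{sec:ampl} defines the amplitudes. The two main estimates are proved in section \ref{sec:R} and applied to the partition function in section \ref{sec:Z}. Auxiliary facts are collected in the appendices.

\section{Overview and main results}\label{sec:results}

A good deal is known about $F$ as a formal series. Yin \cite{Yin} compared it with the gravity action at genus two. The one-loop determinant was computed in the bulk by Giombi, Maloney and Yin \cite{GMY}. It is an infinite product studied by McIntyre and Takhtajan \cite{MT}, and Chen and Wu \cite{CW} recovered it by letting $c\to\infty$ in each term of $F$. Headrick, Maloney, Perlmutter and Zadeh \cite{HMPZ} computed the first terms at genus two for all $c$ and showed that the loop expansion does not terminate.

There are also convergence theorems at fixed $c$. Those of \cite{Gui,CC} require finiteness conditions that the Virasoro algebra with $c>1$ does not satisfy. The blocks of \cite{BGKRX} are constructed for $c>25$ and almost every weight in the Liouville spectrum, which does not contain the vacuum. Le Floch \cite{LF} treats complex $c$ on the sphere and the torus. Closest to our setting, Henriques and Tener \cite{HT} prove that the genus zero amplitudes of any conformal net are bounded operators. In view of their theorem we do not claim convergence at one fixed real $c$ as new.

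Less is known about the dependence on $c$. The semiclassical limit of the one-point torus block is established in \cite{DGP}, and exponentiation at higher genus is treated in \cite{GH}. Borel summation has been studied for four-point blocks on the sphere, using degenerate fields, recursion relations and numerics \cite{FKLW,BCMM,Bissi}. We know of no earlier remainder estimate or summability theorem for the loop expansion at genus $g\geq2$.

Let us now state what we prove. Throughout, $g\geq2$. Let $\Sch$ be the open subset of the marked Schottky space where the generators pair the boundaries of $2g$ disjoint closed round discs. The series for $F$ is written out in (\ref{F}) below.

\begin{result}\label{r1}
The series for $F$ converges absolutely, uniformly in $c\in(1,\infty)$ and locally uniformly in the parameterized discs. Its sum is a single-valued holomorphic function of $\Gamma\in\Sch$. Thus (\ref{Z}) holds, and $Z_{\rm gr}\leq C e^{-I_{\rm cl}}$ with $C$ independent of $c$.
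\end{result}

\begin{result}\label{r2}
There are holomorphic functions $f_k$ on $\Sch$ with the following property. On each compact subset there are $\theta,C,A>0$ such that $F$ extends holomorphically to the sector $|\arg(c-13)|\leq\theta$ and satisfies there
\begin{equation}\label{gevrey}
\Big|F(c,\Gamma)-\sum_{k<\ell}f_k(\Gamma)\,c^{-k}\Big|\leq C\,A^\ell\,\ell!\,|c|^{-\ell},\qquad \ell=0,1,2,\ldots
\end{equation}
The leading term is the chiral half of the one-loop determinant,
\begin{equation}\label{oneloop}
f_0=\prod_{\{\gamma\}}\prod_{m\geq2}(1-q_\gamma^m)^{-1/2}.
\end{equation}
Here $\{\gamma\}$ runs over primitive conjugacy classes of $\Gamma$, with $\gamma$ and $\gamma^{-1}$ counted separately, and $q_\gamma$ is the multiplier, $|q_\gamma|<1$. An estimate of the same form holds for $\log F$ at large $|c|$.
\end{result}

It follows that every loop correction to $\log Z_{\rm gr}$ is a holomorphic function on $\Sch$ plus its conjugate. Truncating the series at $\ell\approx c/A$ leaves an error that is exponentially small in $c$.

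If $\gamma_i(\infty)\neq\infty$ we can write the generators as
\begin{equation}\label{iso}
\gamma_i(z)=x_i+\frac{\rho_i}{z-x_{-i}},\qquad i=1,\ldots,g.
\end{equation}
The isometric circles are $|z-x_{\pm i}|=|\rho_i|^{1/2}$. We call $\Gamma$ {\it well separated} if, after some conjugation, the $2g$ discs $|z-x_{\pm i}|\leq4|\rho_i|^{1/2}$ are disjoint. The factor $4$ does not depend on the genus.

\begin{result}\label{r3}
Let $\Gamma$ be well separated. Then $\hat F(s)=\sum_k f_ks^k/k!$ converges near $s=0$, continues analytically along the positive axis, and
\begin{equation}\label{borel}
F(c,\Gamma)=c\int_0^\infty e^{-cs}\hat F(s)\,ds\qquad\mbox{for all}\quad \Re c>13 .
\end{equation}
The same is true of $\log F$ for large $\Re c$. The loop expansion itself diverges, in the sense that $\sup_K|f_k|^{1/k}$ is unbounded for some compact set $K$ of well separated groups.
\end{result}

Since $\Sch$ is connected, Borel summation followed by analytic continuation in $\Gamma$ recovers the exact partition function of every classical handlebody from its loop expansion, for all $c>13$.

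The method is to embed the gravitons in the Fock space of one free boson. There the amplitude of the ball does not depend on $c$ at all. The dependence on $c$ sits in the inverse Gram matrix, which becomes the Liouville reflection operator at a special momentum. We show that this operator is a contraction for real $c>1$. For complex $c$ we show that its norm grows at most exponentially with the level, at a rate independent of $c$. Interpolating between these two bounds gives the results.

\section{Amplitudes}\label{sec:ampl}

\noindent{\bf The states}

The states of gravity on a disc form $V\otimes\bar V$, where $V=\bigoplus V_n$ is the Virasoro vacuum module \cite{BH,MW}. A basis of $V$ is given by the ordered monomials in $L_{-2},L_{-3},\ldots$ applied to the vacuum. Let $G_n$ be the Gram matrix on $V_n$ of the bilinear form with $L_k^T=L_{-k}$, and let $\Omega_n\in V_n\otimes V_n$ be its inverse. Invariance of the form says that
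\begin{equation}\label{inv}
(L_k\otimes1)\,\Omega_{n+k}=(1\otimes L_{-k})\,\Omega_n .
\end{equation}

We use the following facts, see \cite{GK}. The form is degenerate only at $c_{p,q}=1-6(p-q)^2/pq$, with $p,q\geq2$ coprime. At such a point its radical is an ideal generated by one singular vector of level $(p-1)(q-1)$, and $\det G_n$ has a simple zero at that level. For $c>1$ the matrices $G_n$ are positive definite, which gives $V$ its unitary norm.

\medskip\noindent{\bf The ball}

A {\it frame} is a collection $\phi=(\phi_a)$, $a=\pm1,\ldots,\pm g$, of M\"obius maps such that the images $D_a$ of the closed unit disc are disjoint. Frames form a complex manifold. It is connected, because the discs can be shrunk and then moved freely. With $\iota(z)=1/z$, the maps
\begin{equation}
\gamma_a=\phi_a\circ\iota\circ\phi_{-a}^{-1},\qquad \gamma_{-a}=\gamma_a^{-1},
\end{equation}
generate a group in $\Sch$, and every point of $\Sch$ arises in this way.

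The genus zero partition function of \cite{K} is the generating functional of stress tensor correlators on the sphere. Its holomorphic half therefore assigns to $2g$ states the amplitude
\begin{equation}
\Psi_\phi\Big(\bigotimes_a v_a\Big)=\Big\langle\prod_a Y\big(s_a^{L_0}e^{t_aL_1}v_a,\,x_a\big)\Big\rangle,\qquad
\phi_a(z)=x_a+\frac{s_az}{1-t_az},
\end{equation}
where $Y(v,x)$ is the field of the state $v$. The amplitude is unchanged if one M\"obius map is applied to all the $\phi_a$. This defines it also when some $x_a=\infty$. Varying $\phi_a$ along the vector field $z^{k+1}\partial_z$, $k=0,\pm1$, inserts $L_k$ in the $a$-th argument.

\medskip\noindent{\bf The handlebody}

Gluing the discs in pairs gives
\begin{equation}\label{F}
F=\sum_{n_1,\ldots,n_g\geq0}F_{n_1\ldots n_g},\qquad
F_{n_1\ldots n_g}(c;\phi)=\Psi_\phi(\Omega_{n_1}\otimes\cdots\otimes\Omega_{n_g}),
\end{equation}
where $\Omega_{n_i}$ is placed in the arguments $i,-i$. We write $F_n$ for the sum of the terms with $\sum n_i=n$. It is a rational function of $c$, and $F_0=1$.

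For real $c$, the sum over $V\otimes\bar V$ is term by term the product of (\ref{F}) with its conjugate. It refers to the flat metric of the Schottky plane. Passing to a metric on the boundary surface produces the anomaly factor $e^{-I_{\rm cl}}$. Here $I_{\rm cl}$ is proportional to $c$ times the Liouville action of \cite{ZT}, and it equals the on-shell gravity action \cite{K2,TT}. This is our definition of $Z_{\rm gr}$. Equation (\ref{Z}) holds as soon as (\ref{F}) converges absolutely.

\section{The reflection operator}\label{sec:R}

\subsection{Free field realization}

Let $\F=\bigoplus\F_n$ be the Fock space of oscillators $[a_j,a_k]=j\delta_{j+k,0}$, with the norm for which $a_k^*=a_{-k}$. Let $E$ be the level and $N$ the number of oscillators. The dimension $\nu_n$ of $\F_n$ is the number of partitions of $n$, so $\nu_n=e^{O(\sqrt n)}$. The operators
\begin{equation}\label{L}
L_k=\frac12\sum_{j\neq0,k}a_ja_{k-j}+(u-\sigma k)\,a_k\quad(k\neq0),\qquad
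L_0=E+\frac{u^2-\sigma^2}{2}
\end{equation}
make $\F$ a Virasoro module $\F(u)$ with $c=1-12\sigma^2$. They are the modes of $\frac12{:}J^2{:}+\sigma\partial J$, where the current $J$ has zero mode $a_0=u+\sigma$. For $c\notin(-\infty,1]$ we choose $\Im\sigma>0$.

The bilinear form $\langle\cdot,\cdot\rangle$ with $a_k^T=-a_{-k}$ pairs $\F(u)$ with $\F(-u)$ so that $L_k^T=L_{-k}$. It is related to the Hermitian product by $\langle v,w\rangle=(\Theta v,w)$, where $\Theta$ is the antiunitary map that fixes the vacuum and sends $a_k$ to $-a_k$.

Let $B_u$ be the module map from the Verma module to $\F(u)$ that sends the highest weight vector to the vacuum. The reflection operator \cite{ZZ,MO} is
\begin{equation}
R(u)=B_uB_{-u}^{-1}:\ \F(-u)\to\F(u).
\end{equation}
It preserves the level, and at each level it is rational in $u$ and $\sigma$. Its poles are well known. We need only the following statement, which has a short proof.

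\begin{lemma}\label{l:iso}
If $\Im\sigma>0$ and $\Im u\leq0$, then $B_{-u}$ is invertible.
\end{lemma}

\noindent{\it Proof.} The graded dimensions agree, so it suffices to show that the vacuum generates $\F(-u)$. By duality this means that $\F(u)$ has no singular vector of positive level. Such a vector would be annihilated by
\[
H=\sum_{k>0}a_{-k}L_k=\frac12X+X^*+\sum_{k>0}(u-\sigma k)\,a_{-k}a_k,\qquad X=\sum_{j,k>0}a_{-j-k}a_ja_k ,
\]
an operator familiar from \cite{AMOS}. Since $X$ lowers $N$ by one, the cubic part of $2^{-N/2}H2^{N/2}$ is the Hermitian operator $(X+X^*)/\sqrt2$. The imaginary part of $2^{-N/2}H2^{N/2}$ is therefore $\sum\Im(u-\sigma k)\,a_{-k}a_k$. This is negative definite at every positive level, so $H$ has no kernel there. \hfill$\square$

\medskip
At $u=-\sigma$ we have $a_0=0$. The map $B_u$ then descends to a homomorphism of vertex algebras $B:V\to\F(-\sigma)$. The operator $BG^{-1}B^T$ is a module map from $\F(\sigma)$ to $\F(-\sigma)$ that fixes the vacuum. By Lemma \ref{l:iso} there is only one such map. Hence
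\begin{equation}\label{RB}
R_n:=R(-\sigma)\big|_{\F_n}=BG_n^{-1}B^T,\qquad
\|(B\otimes B)\Omega_n\|\leq\nu_n^{1/2}\,\|R_n\| .
\end{equation}
The inequality holds because its left side is the Hilbert--Schmidt norm of $R_n$.

\subsection{Real central charge}

The first estimate uses an argument that is standard for scattering matrices. A matrix that is unitary on the real axis, and analytic and bounded in a half-plane, is a contraction there.

\begin{lemma}\label{l:real}
For $c>1$ we have $\|R_n\|\leq1$. The map $B$ is a contraction from the unitary norm of $V$ to the Fock norm.
\end{lemma}

\noindent{\it Proof.} Here $\sigma$ is imaginary. For real $u$ the operators (\ref{L}) satisfy $L_k^*=L_{-k}$. Both $B_u$ and $B_{-u}$ then pull the Fock product back to the unique normalized invariant Hermitian form on the Verma module. So $R(u)$ is unitary for real $u$.

Fix a level. By Lemma \ref{l:iso}, $R(u)$ has no poles in $\Im u\leq0$. As $u\to\infty$, the image under $B_u$ of a monomial $L_{-k_1}\cdots L_{-k_r}$ is $u^r(a_{-k_1}\cdots a_{-k_r}+O(1/u))$. Therefore $R(u)\to(-1)^N$. The maximum principle gives $\|R(u)\|\leq1$ in the lower half-plane, which contains $u=-\sigma$.

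When $u$ and $\sigma$ are both imaginary, $\Theta$ commutes with all $L_k$. So $\Theta$ fixes the image under $B$ of a real orthonormal basis of $V_n$. Then (\ref{RB}) reads $R_n=BB^*$, and $\|B\|\leq1$. \hfill$\square$

\subsection{A formula for the inverse Gram matrix}

For complex $c$ there is no unitarity, and we use an explicit formula instead. At special momenta the reflection operator is a screening operator \cite{LV}, and screening integrals can be evaluated with Jack polynomials \cite{TW,RW}. We combine these two facts and continue in the number of screenings. Put
\begin{equation}
\alpha=\eta^2,\qquad \sigma=\frac{\eta^{-1}-\eta}{\sqrt2},\qquad c=13-6(\alpha+\alpha^{-1}).
\end{equation}
Let $J_\lambda$ be the Jack polynomial with parameter $\alpha$ and $j_\lambda$ its squared norm, see Appendix \ref{app:jack}. We write $J_\lambda[xa_\pm]$ for the result of replacing each power sum $p_k$ by $xa_{\pm k}$.

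\begin{lemma}\label{l:jack}
If $\alpha$ is not real and $\Im\sigma>0$, then
\begin{equation}\label{RJ}
R_n=\sum_{|\lambda|\leq n}\frac{d_\lambda}{j_\lambda}\,J_\lambda[\sqrt2\,\eta\,a_-]\;J_\lambda[-\sqrt2\,\eta\,a_+],\qquad
d_\lambda=\prod_{(i,j)\in\lambda}\frac{j\alpha-i}{(j+1)\alpha-(i+1)} .
\end{equation}
\end{lemma}

\noindent{\it Proof.} First let $1/\alpha$ and $s>n$ be positive integers. Put $\beta=\sqrt2/\eta$ and $u=s\beta/2$. The vertex operator ${\cal V}(z)$ of charge $\beta$ has weight $\beta^2/2-\sigma\beta=1$, so $[L_k,{\cal V}(z)]$ is a total derivative. The product ${\cal V}(z_1)\cdots{\cal V}(z_s)$ takes $\F(-u)$ to $\F(u)$ and equals
\[
\prod_{i<j}(z_i-z_j)^{2/\alpha}\prod_iz_i^{-(s-1)/\alpha-1}\,
\exp\Big(\beta\sum_{k>0}\frac{a_{-k}\,p_k(z)}k\Big)\exp\Big(-\beta\sum_{k>0}\frac{a_k\,p_k(z^{-1})}k\Big).
\]
Its matrix elements are Laurent polynomials. Its residue in all the variables therefore commutes with every $L_k$. Up to a nonzero constant, this residue is the average $S$ of the two exponentials over $|z_i|=1$ with density $\prod_{i<j}|z_i-z_j|^{2/\alpha}$. Since $S$ fixes the vacuum, $SB_{-u}=B_u$.

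Expand both exponentials by (\ref{cauchy}), noting that $\alpha\beta=\sqrt2\eta$, and average by (\ref{torus}). This gives $S$ in the form (\ref{RJ}), with $d_\lambda$ replaced by the function $d_\lambda(s)$ of (\ref{torus}). At level $n$ the equation $SB_{-u}=B_u$ is now an equality of rational functions of $(s,\eta)$. It holds on a product of two infinite sets, so it holds identically. Set $s=\alpha-1$. Then $u=-\sigma$ and $d_\lambda(s)=d_\lambda$, no denominator vanishes, and Lemma \ref{l:iso} gives $S=R_n$. \hfill$\square$

\medskip
For example, $d_{(1)}=1/2$ and $j_{(1)}=\alpha$. Thus $R_1=1-a_{-1}a_1=0$, in agreement with $V_1=0$.

\subsection{Complex central charge}

For $n\geq1$ define the decreasing sequence of sets
\begin{equation}
U_n=\{\Re c\geq13\}\cup\{|c-13|\geq30n\}.
\end{equation}

\begin{lemma}\label{l:complex}
For $c\in U_n\setminus(-\infty,1]$ we have $\|R_n\|\leq\nu_n\Lambda^n$, where $\Lambda=7+4\sqrt2<16$.
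\end{lemma}

\noindent{\it Proof.} The matrix $R_n$ is rational in $\sigma$. By Lemma \ref{l:real} it is bounded as $\sigma\to i\infty$, so it is regular at infinity. By the maximum principle, the bound on the line $\Re c=13$ implies the bound to the right of that line.

We may thus assume $\Re c\leq13$. Then $\alpha$ is not real and $\Re\alpha\geq0$, so that $|\Im\eta|\leq|\eta|/\sqrt2$. Of the two solutions $\alpha$ and $1/\alpha$ we take one with $|\alpha|\leq1$. We estimate the ingredients of (\ref{RJ}) in turn.

{\it The coefficients.} If $\Re c=13$, then $\alpha$ is imaginary and each factor of $d_\lambda$ has modulus at most one. If $|c-13|\geq30n$, then $1/|\alpha|\geq5n-1\geq2(n+1)$. The numerator of the $(i,j)$ factor then has modulus at most $i+\frac12$, and the denominator has modulus at least $i+\frac12$. In both cases $|d_\lambda|\leq1$.

{\it The Jack vectors.} The vector $v_\lambda(\eta)=J_\lambda[\eta a_-]|0\rangle$ is a polynomial in $\eta$. For real $\eta\neq0$ the substitution $p_k\to\eta a_{-k}$ takes the Jack product to the Fock product, so $\|v_\lambda\|^2=j_\lambda$. By (\ref{norm}) we can write $j_\lambda=h_+h_-$ with
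\[
h_\pm(\eta)=\prod_{\rm boxes}\big(\sqrt a\,\eta\pm i\sqrt{l+1}\big)\big(\sqrt{a+1}\,\eta\pm i\sqrt l\big).
\]
The rational function $v_\lambda/h_+$ has norm one on the real axis, so it has no poles there or at infinity. It has none in the upper half-plane either. Hence $\|v_\lambda\|\leq|h_+|$ for $\Im\eta\geq0$.

For $x,y\geq0$, not both zero, and $0\leq\Im\eta\leq|\eta|/\sqrt2$ we have
\[
\Big|\frac{x\eta+iy}{x\eta-iy}\Big|^2
=\frac{x^2|\eta|^2+y^2+2xy\,\Im\eta}{x^2|\eta|^2+y^2-2xy\,\Im\eta}
\leq\frac{\sqrt2+1}{\sqrt2-1}=3+2\sqrt2=:\tau .
\]
The ratio $h_+/h_-$ has $2|\lambda|$ such factors, so
\begin{equation}\label{vbound}
\|v_\lambda\|^2\leq\tau^{|\lambda|}\,|j_\lambda| .
\end{equation}
Since $v_\lambda(-\eta)=(-1)^Nv_\lambda(\eta)$, this holds for either sign of $\Im\eta$.

{\it The sum.} View $\F$ as the algebra of polynomials in the $a_{-k}$. Define ${\bf m}:\F\otimes\F\to\F$ by ${\bf m}(v\otimes w)=v\cdot(2^{N/2}\tau^{E/2}w)$. Then (\ref{RJ}) becomes
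\[
R_n={\bf m}\,(1\otimes{\bf D})\,{\bf m}^T,\qquad
{\bf D}=\sum_{|\lambda|\leq n}\frac{d_\lambda}{\tau^{|\lambda|}j_\lambda}\,v_\lambda\langle v_\lambda,\cdot\rangle .
\]
Each term of $\bf D$ acts on a single level and has norm at most one by (\ref{vbound}). Thus $\|{\bf D}\|\leq\nu_n$.

On the oscillators of mode $k$, the map $\bf m$ is the second quantization of the linear map $(x,y)\mapsto x+\sqrt2\,\tau^{k/2}y$. This map has squared norm $1+2\tau^k\leq(1+2\tau)^k$. The second quantization of a map $T$ has norm $\|T\|^r$ on $r$ particles. Therefore $\|{\bf m}\|^2\leq(1+2\tau)^n$ at total level $n$. Finally $\|{\bf m}^T\|=\|{\bf m}\|$ and $1+2\tau=\Lambda$. \hfill$\square$

\section{The partition function}\label{sec:Z}

In this section $C,\delta,\delta',M$ denote positive constants that may change from line to line. They do not depend on $c$ or $n$, and they can be chosen locally uniformly in the frame.

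\subsection{Factorization}

Call a frame $\psi$ {\it affine} if $\psi_a(z)=x_a+r_az$. Since $B$ is a graded homomorphism of vertex algebras,
\begin{equation}\label{free}
\Psi_\psi=\Phi_\psi\circ B^{\otimes2g},
\end{equation}
where $\Phi_\psi$ is the correlator of the free boson. The functional $\Phi_\psi$ does not depend on $c$. It is bounded in the Fock norm, locally uniformly in $\psi$, see Appendix \ref{app:boson}. Lemma \ref{l:real} now gives $\|\Psi_\psi\|\leq C$ in the unitary norm, for all $c>1$.

For a general frame we may assume that $\infty$ lies outside the discs. Then $\phi_a=\psi_a\circ m_a$, where $\psi$ is affine and $m_a$ is an automorphism of the unit disc. The module $V$ is a sum of unitary lowest weight representations of ${\rm PSU}(1,1)$. An automorphism $m(z)=x+sz/(1-tz)$ acts on its completion by the unitary operator that equals $e^{xL_{-1}}s^{L_0}e^{tL_1}$ on $V$. By Taylor expansion of the correlator inside the discs, $\Psi_\phi$ is $\Psi_\psi$ composed with these unitaries. So $\|\Psi_\phi\|\leq C$ as well.

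For some $\kappa>1$ the maps $\phi_a(\kappa z)$ still form a frame. Apply the bound to that frame, and use $\|\Omega_n\|^2=\dim V_n\leq\nu_n$. We obtain
\begin{equation}\label{b1}
|F_{n_1\ldots n_g}|\leq C\prod_i\kappa^{-2n_i}\nu_{n_i}^{1/2},\qquad
|F_n|\leq Ce^{-2\delta n}\qquad(c>1).
\end{equation}
Thus (\ref{F}) converges as claimed and is holomorphic in the frame.

The generators are unchanged exactly when $(\phi_i,\phi_{-i})$ is replaced by $(\phi_i\circ m,\ \phi_{-i}\circ\iota m\iota)$ for M\"obius maps $m$. Infinitesimally this inserts $L_k\otimes1-1\otimes L_{-k}$, $k=0,\pm1$. We may differentiate (\ref{F}) term by term, and the two resulting series cancel by (\ref{inv}). The frames with given generators form a connected set, see Appendix \ref{app:circles}. Hence $F$ depends only on $\Gamma\in\Sch$. This proves Result \ref{r1}.

\subsection{Estimates for complex central charge}

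Suppose first that $\Gamma$ is well separated. We use the frame $\psi_{\pm i}(z)=x_{\pm i}+\sqrt{\rho_i}\,z$, which gives the generators (\ref{iso}). The maps $\psi_a(4z)$ also form a frame. By (\ref{free}), (\ref{RB}) and Lemma \ref{l:complex},
\begin{equation}\label{b2}
|F_{n_1\ldots n_g}|\leq C\prod_i\nu_{n_i}^{3/2}(\Lambda/16)^{n_i},\qquad
|F_n|\leq Ce^{-\delta n}\qquad(c\in U_n),
\end{equation}
where $n=\sum n_i$. Since $F_n$ is rational in $c$, the bound extends by continuity to the negative real points of $U_n$ and to $c=\infty$.

Now let $\phi$ be any frame, with $\infty$ outside the discs. For $0<|q|\leq1$ let $\phi^q$ be obtained by replacing $\phi_i(z)$ with $\phi_i(qz)$ for all $i>0$. Then $F_n(c;\phi^q)=q^nF_n(c;\phi)$. Write the generators of $\phi^q$ in the form (\ref{iso}). The centers are
\[
x_a(q)=\phi_a\big(q/\phi_{-a}^{-1}(\infty)\big).
\]
They are holomorphic and distinct near $q=0$. The $\rho_i(q)$ are holomorphic and vanish at $q=0$. For $|q|\leq q_0$ with $q_0$ small the group is therefore well separated. Its affine frame $\psi^q$ satisfies (\ref{b2}) uniformly in $q$, and $F_m(c;\psi^q)$ is holomorphic in $q$ and of order $q^m$.

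For $c>1$ the frames $\phi^q$ and $\psi^q$ give the same sum, by Result \ref{r1}. Comparing the coefficients of $q^n$ gives
\[
F_n(c;\phi)=\frac1{2\pi i}\oint_{|q|=q_0}\frac{dq}{q^{n+1}}\sum_{m\leq n}F_m(c;\psi^q).
\]
Both sides are rational in $c$, so this holds for all $c$. As $U_n\subset U_m$ for $m\leq n$, we conclude that
\begin{equation}\label{b3}
|F_n(c;\phi)|\leq Ce^{\delta'n}\qquad(c\in U_n).
\end{equation}

We interpolate between (\ref{b1}) and (\ref{b3}) by the two-constants theorem. Put $t=c-13$. In a subdomain of $U_n$ whose boundary lies partly on the positive $t$ axis, the theorem gives
\[
|F_n|\leq C\exp\big(-2\delta n+(2\delta+\delta')\,\omega\,n\big),
\]
where $\omega$ is the harmonic measure of the rest of the boundary. In the two quadrants of $\Re t>0$ we have $\omega=\frac2\pi|\arg t|$. The region $|t|>30n$, slit along the positive axis, is mapped to a half-disc by $w=(30n/t)^{1/2}$. There $\omega=\frac2\pi|\arg\frac{1+w}{1-w}|\leq\frac4\pi|w|$. Choosing $\theta$ small and $M$ large, we arrive at
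\begin{equation}\label{key}
|F_n(c)|\leq Ce^{-\delta n}\quad\mbox{on}\quad
W_n=\{|\arg(c-13)|\leq\theta\}\cup\{|c|\geq Mn\}.
\end{equation}
For a well separated group in its affine frame, (\ref{b2}) gives this directly with $\theta=\pi/2$.

\subsection{The loop expansion and its Borel sum}

By (\ref{key}) the series for $F$ converges uniformly in the sector. Expand $F_n=\sum_kf_{n,k}c^{-k}$ at infinity. For $n\geq1$, Cauchy's inequality gives $|f_{n,k}|\leq Ce^{-\delta n}(Mn)^k$. So $f_k=\sum_nf_{n,k}$ converges and is holomorphic in the frame. We claim that on all of $W_n$
\begin{equation}\label{rem}
\Big|F_n-\sum_{k<\ell}f_{n,k}c^{-k}\Big|\leq(\ell+1)\,Ce^{-\delta n}\Big(\frac{Mn}{|c|}\Big)^\ell .
\end{equation}
For $|c|\leq Mn$, each of the $\ell+1$ terms on the left is at most $Ce^{-\delta n}(Mn/|c|)^\ell$. For $|c|\geq Mn$, multiply the difference by $c^\ell$ and apply the maximum principle outside the circle $|c|=Mn$.

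Sum (\ref{rem}) over $n$ and use $n^\ell\leq\ell!\,(2/\delta)^\ell e^{\delta n/2}$. The result is (\ref{gevrey}). Analytic continuations and asymptotic expansions are unique, so $F$ and the $f_k$ depend only on $\Gamma$.

The theorem of Nevanlinna and Sokal \cite{Sokal} concerns a function that is holomorphic in $\Re c>c_0>0$ and satisfies (\ref{gevrey}) there. It states that the Borel transform converges near zero and continues along the positive axis, and that the Laplace integral (\ref{borel}) returns the function for $\Re c>c_0$. For well separated groups we have $\theta=\pi/2$, and (\ref{borel}) follows.

The same argument applies to $\log F$, because $f_0\neq0$ by (\ref{oneloop}), which is proved below. Let $S_n=F_0+\cdots+F_n$. By (\ref{rem}) with $\ell=1$,
\[
|S_n-f_0|\leq C/|c|+Ce^{-\delta n}\quad\mbox{on}\quad W_n .
\]
This is less than $|f_0|/2$ once $n\geq n_0$ and $|c|\geq c_1$, for suitable $n_0$ and $c_1$. Then
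\[
\log F=\log S_{n_0}+\sum_{n>n_0}\log(S_n/S_{n-1}).
\]
The terms of this series obey (\ref{key}) with a larger $M$ and with the sector restricted to $|c|\geq c_1$. The remainder estimate and Borel summability follow as before.

\subsection{The one-loop term}

We have shown that $f_0=\sum_nF_n(\infty)$, so the limit $c\to\infty$ can be taken term by term. That calculation is due to Chen and Wu \cite{CW}. We give a short version.

Connected correlators of the stress tensor are proportional to $c$. After the stress tensor is divided by $\sqrt{c/2}$, the amplitudes and Gram matrices therefore tend to those of a Gaussian field with propagator $(z-w)^{-4}$. Its orthonormal one-particle states correspond to the monomials $e_k$ defined by $(1-zw)^{-4}=\sum_ke_k(z)e_k(w)$. For $b\neq-a$ the propagator between the discs $a$ and $-b$ is
\[
\frac{\phi_a'(z)^2\,\phi_{-b}'(w)^2}{(\phi_a(z)-\phi_{-b}(w))^4}=\frac{m'(z)^2}{(1-m(z)w)^4},\qquad m=\phi_b^{-1}\gamma_b\phi_a .
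\]
Its matrix in the basis $e_k$ is that of the operator ${\cal K}_{ab}:f\mapsto(m')^2f\circ m$. Set ${\cal K}_{a,-a}=0$. When the discs are small, Wick's theorem gives
\[
\log f_0=\frac12\sum_{k\geq1}\frac1k\,{\rm Tr}\,{\cal K}^k .
\]
The trace is a sum over cyclically reduced words $\gamma$ of length $k$. The operator associated with such a word has eigenvalues $q_\gamma^2,q_\gamma^3,\ldots$, as one sees in a coordinate centered at the attracting fixed point. The $r$-th power of a primitive class occurs with total weight $1/r$. Thus
\[
\log f_0=\frac12\sum_{\{\gamma\}}\sum_{m\geq2}\sum_{r\geq1}\frac{q_\gamma^{rm}}r,
\]
which is (\ref{oneloop}). The product converges to a holomorphic function without zeros on the whole Schottky space \cite{MT}. The identity therefore extends to all of $\Sch$. This completes the proof of Result \ref{r2}.

\subsection{Divergence}

Take a frame with
\[
\phi_1=rz,\qquad\phi_{-1}=1/(rz),\qquad\phi_2=x+rz,\qquad\phi_{-2}=1+rz,\qquad0<|x|<1 .
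\]
Let $K$ be the compact set of groups obtained by replacing $\phi_i(z)$ with $\phi_i(q_iz)$, where $|q_i|=1$ and $i=1,\ldots,g$. These groups are well separated if all the discs are small. The Fourier coefficients of $f_k$ in the $q_i$ are the coefficients of $c^{-k}$ in the $F_{n_1\ldots n_g}$. If $\sup_K|f_k|^{1/k}$ were bounded, the poles of all the $F_{n_1\ldots n_g}$ would lie in one bounded set. We show that, for a suitable $x$, the term $F_{nn0\ldots0}$ has a pole at $c_*=c_{2,n+1}$ for every even $n\geq4$. These points tend to $-\infty$.

At $c_*$ the radical of $V_n$ is spanned by a singular vector $\chi$. Fix a complement $V_n'$. For $c$ near $c_*$ let $\chi_c\in\chi+V_n'$ be orthogonal to $V_n'$. Its square ${\cal N}(c)$ in the bilinear form has a simple zero at $c_*$, and
\[
\Omega_n=\chi_c\otimes\chi_c/{\cal N}(c)+\mbox{regular terms}.
\]
At $c_*$ every amplitude with an insertion of $\chi$ vanishes. The only term of $F_{nn0\ldots0}$ that can be singular is therefore
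\[
r^{4n}\,\frac{\langle\chi_c,\,Y(\chi_c,1)Y(\chi_c,x)\chi_c\rangle}{{\cal N}(c)^2}=r^{4n}\,\frac{\xi(x,c)}{{\cal N}(c)} .
\]
Here $\xi$ is the coefficient of $\chi_c$ in the level $n$ part of $Y(\chi_c,1)Y(\chi_c,x)\chi_c$. It is rational in $x$ and regular at $c_*$.

At $c_*$ all intermediate states lie in the ideal generated by $\chi$, whose lowest level is $n$. The zero mode of $Y(\chi,z)$ acts on a highest weight vector of weight $h$ by a polynomial $P(h)$. Since $\chi$ is itself such a vector, with $h=n$,
\[
\xi(x,c_*)=P(n)^2x^{-n}+O(x^{1-n}).
\]
By Wang's theorem \cite{Wang}, $P$ is nonzero and its roots are the weights of the $(2,n+1)$ minimal model,
\[
h=-\frac{(j-1)(n-j)}{2(n+1)},\qquad1\leq j\leq n/2 .
\]
None of these is positive, so $P(n)\neq0$. Each $\xi(\cdot,c_*)$ thus has finitely many zeros. We choose $x$ outside the countable union of these zero sets over all $n$. This completes the proof of Result \ref{r3}.

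Two questions remain open. We do not know whether (\ref{borel}) holds on all of $\Sch$, since without the separation condition our sector may be narrower than a half-plane. We also do not know whether (\ref{gevrey}) holds for non-classical Schottky groups. For discs that are not round the free boson amplitude acquires a source proportional to $\sigma$, and its norm is no longer independent of $c$.

\appendix

\section{Jack polynomials}\label{app:jack}

The following facts are from \cite[VI.10]{Mac}. For $\alpha>0$, the Jack product on symmetric functions is the one in which $1$ has unit norm and multiplication by $p_k$ is adjoint to $k\alpha\,\partial/\partial p_k$. The integral forms $J_\lambda$ are orthogonal, with squared norms
\begin{equation}\label{norm}
j_\lambda=\prod_{\rm boxes}(a\alpha+l+1)\big((a+1)\alpha+l\big),
\end{equation}
where $a$ and $l$ are the arm and leg lengths of the box. The Cauchy identity is
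\begin{equation}\label{cauchy}
\exp\sum_{k>0}\frac{p_k(y)\,p_k(z)}{k\alpha}=\sum_\lambda\frac{J_\lambda(y)J_\lambda(z)}{j_\lambda}.
\end{equation}
Let $\langle\cdot\rangle_s$ be the normalized average over $s$ points of the unit circle with density $\prod_{i<j}|z_i-z_j|^{2/\alpha}$. For partitions with at most $s$ rows,
\begin{equation}\label{torus}
\big\langle J_\lambda(z)J_\mu(z^{-1})\big\rangle_s=\delta_{\lambda\mu}\,j_\lambda\,d_\lambda(s),\qquad
d_\lambda(s)=\prod_{(i,j)\in\lambda}\frac{s+(j-1)\alpha-(i-1)}{s+j\alpha-i}.
\end{equation}
We also use the fact that the coefficients of $J_\lambda$ in the power sums are polynomials in $\alpha$ \cite{KS}.

\section{The free boson amplitude}\label{app:boson}

The bound on $\Phi_\psi$ is a form of the Grunsky inequality, and we derive it in the manner of \cite{BS}. Let $\psi$ be an affine frame, and let $b_{ak}=a_k/\sqrt k$ act on the $a$-th factor of $\F^{\otimes2g}$. By Wick's theorem,
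\[
\Phi_\psi=\langle0|\exp\Big(\frac12\sum{\bf A}_{ak,a'l}\,b_{ak}b_{a'l}\Big).
\]
The blocks of $\bf A$ with $a=a'$ vanish. The others are given by
\[
\frac{r_ar_{a'}}{(\psi_a(z)-\psi_{a'}(w))^2}=\sum_{k,l\geq1}\sqrt{kl}\;{\bf A}_{ak,a'l}\,z^{k-1}w^{l-1}.
\]

Let $\epsilon_{ak}$ be the complex conjugate of $\sqrt{k/\pi}\,r_a^{-k}(z-x_a)^{k-1}$ on $D_a$, and zero elsewhere. These functions are orthonormal in $L^2(\C)$. The Beurling transform $\cal S$, with kernel $-1/\pi(z-w)^2$, is unitary on $L^2(\C)$, and
\[
{\bf A}_{ak,a'l}=-\int\epsilon_{ak}\;{\cal S}\epsilon_{a'l}\;d^2z .
\]
For $a\neq a'$ this follows from the expansion above. For $a=a'$ both sides vanish. Indeed, $\cal S$ is $\partial_z$ of the Cauchy transform, and the Cauchy transform of $\bar z^{l-1}$ on the unit disc equals $\bar z^l/l$ inside the disc. Hence $\|{\bf A}\|\leq1$.

Apply this to the frame $\psi_a(\kappa z)$ with $\kappa$ slightly larger than one. We find ${\bf A}_{ak,a'l}=\kappa^{-k-l}{\bf A}'_{ak,a'l}$ with $\|{\bf A}'\|\leq1$. So $\|{\bf A}\|\leq\kappa^{-2}$, and the Hilbert--Schmidt norm of $\bf A$ is bounded in terms of $g$ and $\kappa$. The standard formula for the norm of a Gaussian state,
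\[
\|\Phi_\psi\|^2=\det(1-{\bf A}^*{\bf A})^{-1/2},
\]
then bounds $\|\Phi_\psi\|$ in terms of $g$ and $\kappa$ alone.

\section{The choice of circles}\label{app:circles}

We show that the frames with given generators form a connected set. A closed round disc can be written uniquely as $\{H\geq0\}$, where $H$ is a Hermitian form on $\C^2$ of determinant $-1$. If two such discs are disjoint, the sum of their forms is negative definite. To see this, move them to $|z|\leq r$ and $|z|\geq1/r$ with $r<1$. The sum is then $r-1/r$ times the identity.

Let $H_a^0$ and $H_a^1$ describe the discs of two frames with the same generators. Put $H_a^t=(1-t)H_a^0+tH_a^1$ for $0\leq t\leq1$. This form is positive at the attracting fixed point of $\gamma_a$ and negative at the repelling one, so it defines a disc. For $a\neq b$ the sum $H_a^t+H_b^t$ is negative definite, so these discs are disjoint. The pairing condition $\gamma_a^*H_a=-H_{-a}$, with $\gamma_a\in{\rm SL}(2,\C)$, is linear and holds for all $t$.

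The two systems of discs are thus joined by a path. Parameterize the discs $D_i$, $i>0$, continuously along it, and set $\phi_{-i}=\gamma_i^{-1}\phi_i\iota$. Two frames with the same discs and generators differ by an element of the connected group ${\rm PSU}(1,1)^g$. This proves the claim.

\end{document}
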